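\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Al}{Allow}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\card}[1]{\lvert #1\rvert}

\title{Exact Enumeration of the Patterns of the Tent Map and of All Signed Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutations realized by the orbits of a signed shift have been counted exactly when all the slopes are positive and when all are negative. The remaining cases, starting with the tent map, have been open. We give an exact formula for every signed shift. It consists of a main term involving the M\"obius function and a correction indexed by periodic orbits. For the tent map, and hence for the logistic map, the result is a sum of explicit rational functions with kneading polynomials in their denominators. We also show that no formula like those for the positive and negative shifts exists in any other case: the number of patterns is P-recursive up to an exponentially small relative error if and only if all the slopes have the same sign. Finally, we find the asymptotic number of patterns of length $n$ of the tent map, up to a term that oscillates periodically in $\log n$.
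\end{abstract}

\section{Introduction}\label{sec:intro}

The successive values of a random time series eventually occur in every possible order, but those of an orbit of a piecewise monotone map do not. This difference is used to detect determinism and to estimate entropy~\cite{Amigobook}. It also raises a combinatorial question: how many orders does a given map produce?

Let $f$ be a map from an interval to itself. When $x,f(x),\dots,f^{n-1}(x)$ are distinct, their \emph{pattern} is the permutation $\pi\in\S_n$ whose entries are in the same relative order. The permutations that arise in this way are the \emph{allowed patterns} of $f$, and they form a set $\Al_n(f)$. The others are \emph{forbidden}. For example, under the tent map $\Lambda(x)=1-|2x-1|$ the orbit of $.15$ begins $(.15,.3,.6,.8,.4)$, and so $12453\in\Al_5(\Lambda)$. The logistic map $4x(1-x)$ is conjugate to $\Lambda$ by an increasing homeomorphism, so it has the same allowed patterns.

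Bandt, Keller and Pompe~\cite{BKP} proved that, for piecewise monotone $f$, the exponential growth rate of $\card{\Al_n(f)}$ is the topological entropy. Exact values are known for very few maps, and most of the work has concerned signed shifts, which model the piecewise linear maps with $k$ full branches of slopes $\pm k$. The case of positive slopes was introduced in~\cite{AEK} and solved by Elizalde~\cite{EliShift}. Arbitrary signs were considered by Amig\'o~\cite{AmigoSigned} and by Archer~\cite{Archer}, who characterized the allowed patterns and counted them for two negative slopes. Elizalde and Moore~\cite{EM} simplified the characterization and counted the patterns for any number of negative slopes. For the tent map, whose forbidden patterns were studied in~\cite{EliLiu}, they obtained upper and lower bounds that differ by a quantity of order $2^n$, and they explained why an exact count is harder~\cite[Sec.~7]{EM}. To our knowledge, no exact count was known for any signed shift with slopes of both signs.

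In this paper we solve the enumeration problem for all signed shifts. After fixing notation in Section~\ref{sec:signed}, we list in Section~\ref{sec:char} all the cases in which a permutation is consistent with an itinerary and yet no orbit with that itinerary realizes it. Section~\ref{sec:exact} gives the exact formula for an arbitrary signed shift, Theorem~\ref{thm:exact}. Section~\ref{sec:turns} isolates the contribution of the turning points. In Section~\ref{sec:tent} we evaluate this contribution for the tent map and obtain an explicit generating function, Theorem~\ref{thm:tent}. Our formulas contain a sum over periodic orbits, which has no counterpart in the formulas of~\cite{EliShift,EM}. In Section~\ref{sec:asym} we show that this reflects a real difference. By Theorem~\ref{thm:dichotomy}, the positive and negative shifts are the only signed shifts whose number of patterns is P-recursive up to an exponentially small relative error. We also prove there that
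$$\card{\Al_n(\Lambda)}=2^{n-2}\Big(n-1.8827\ldots+\frac{\log_2 n}{n^2}\big(\Phi(n)+o(1)\big)\Big)$$
for an explicit nonconstant function $\Phi$ with $\Phi(2x)=\Phi(x)$.

Our labelings are a variant of the segmentations of~\cite{Archer,EM}, and the conditions under which they fail to be realized go back to those papers. We prove them again, since we need a parametrization of the failures. Counting permutations by descents through necklaces is the method of Gessel and Reutenauer~\cite{GR}, which was applied to periodic orbits of signed shifts in~\cite{AE}. The computation in Section~\ref{sec:tent} is an instance of the kneading theory of Milnor and Thurston~\cite{MT}. The estimates in Section~\ref{sec:asym} follow the treatment of forbidden words by Guibas and Odlyzko~\cite{GO}; see also~\cite{KL}.

\section{Signed Shifts}\label{sec:signed}

Fix $k\ge2$ and a \emph{signature} $\sigma=\sigma_0\sigma_1\dots\sigma_{k-1}\in\{+,-\}^k$. We identify signs with $\pm1$, and we write $[P]$ for $1$ or $0$ according to whether $P$ holds. The \emph{letters} are $0,1,\dots,k-1$. For each letter $b$, define $g_b:[0,1]\to[\frac bk,\frac{b+1}k]$ by
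$$g_b(x)=\begin{cases}(b+x)/k&\text{if }\sigma_b=+,\\ (b+1-x)/k&\text{if }\sigma_b=-.\end{cases}$$
Let $f$ be the map on $[0,1]$ that is inverse to $g_b$ on the \emph{lap} $[\frac bk,\frac{b+1}k)$, where the last lap includes $1$. The signed shift $\Sigma_\sigma$ is the symbolic version of $f$, and the two have the same allowed patterns~\cite[Lem.~2.3]{EM}. We work with $f$ and write $\Al_n(\sigma)=\Al_n(f)$. The tent map has signature $+-$.

For a word $v=v_1\dots v_c$, let $v_{[i,j]}=v_i\dots v_j$ and $g_v=g_{v_1}\circ\dots\circ g_{v_c}$. The image of $g_v$ is an interval of length $k^{-c}$, called a \emph{cylinder of level $c$}. We say that $v$ is \emph{odd} if $g_v$ is decreasing, and \emph{even} otherwise. If $v$ is nonempty, then $g_v$ has a unique fixed point $\phi(v)$, and
\begin{equation}\label{eq:fix}\sgn(g_v(x)-x)=\sgn(\phi(v)-x).\end{equation}
The point $\phi(v)$ is periodic under $f$ with itinerary $vvv\dots$. Thus two words have the same fixed point exactly when they are powers of the same \emph{primitive} word, meaning a word that is not a proper power. There are $\psi_k(c)=\sum_{d\mid c}\mu(d)k^{c/d}$ primitive words of length $c$.

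\begin{definition}
An \emph{odd orbit} is the orbit of $\phi(v)$ for an odd primitive word $v$. A \emph{boundary orbit} is a periodic orbit contained in $\{0,1\}$. Orbits of either kind are called \emph{special}.
\end{definition}

The boundary orbits are $\{0\}$ if $\sigma_0=+$, $\{1\}$ if $\sigma_{k-1}=+$, and $\{0,1\}$ if $\sigma_0=\sigma_{k-1}=-$. None of them is odd.

A \emph{germ} is a pair $\gamma=(y,\tau)\in[0,1]\times\{+,-\}$ other than $(0,-)$ and $(1,+)$. We regard it as a point just to the right or to the left of $y$. It \emph{lies in} a set if $y+\tau\epsilon$ does for all small $\epsilon>0$, and its \emph{letter} is the index of the lap in which it lies. Put $g_b(y,\tau)=(g_b(y),\sigma_b\tau)$. Each germ equals $g_b(\gamma)$ for exactly one pair $(b,\gamma)$, so $f$ acts on germs as well.

The \emph{germs of} a special orbit $O$ are the germs $(y,\tau)$ with $y\in O$. They form a single cycle under $f$. Its length $\ell(O)$ is $2|O|$ for an odd orbit and $|O|$ for a boundary orbit. For each germ $\gamma$ of $O$, let $Q_\gamma$ be the word of length $\ell(O)$ with $g_{Q_\gamma}(\gamma)=\gamma$. In particular, $Q_\gamma=vv$ if $\gamma=(\phi(v),\tau)$ with $v$ odd and primitive.

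\section{Labelings That Are Not Realized}\label{sec:char}

Throughout the paper $n\ge3$. Given $\pi\in\S_n$, the \emph{sorted list} consists of the indices $i=1,\dots,n-1$ arranged by increasing $\pi_i$. The \emph{successor} of $i$ is the value $\pi_{i+1}$.

\begin{definition}\label{def:labeling}
A word $z=z_1\dots z_{n-1}$ is a \emph{labeling} of $\pi$ if, for all $i,j<n$ with $\pi_i<\pi_j$, either $z_i<z_j$, or $z_i=z_j$ and $\sgn(\pi_{j+1}-\pi_{i+1})=\sigma_{z_i}$. The pair $(\pi,z)$ is \emph{realized} if, for some $x\in(0,1)$, the points $g_{z_{[i,n-1]}}(x)$, $1\le i\le n$, have pattern $\pi$.
\end{definition}

It is enough to check the first condition for neighbors in the sorted list. An orbit that meets a multiple of $1/k$ stays in $\{0,1\}$ afterwards, so it can be moved slightly, without changing its pattern, to avoid these multiples for $n$ steps. Hence $\pi$ is allowed if and only if it has a labeling $z$ such that $(\pi,z)$ is realized.

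Next we construct pairs that are not realized. Let $\gamma$ be a germ of a special orbit $O$, let $u$ be a word of length $n-1-\ell(O)$, and put $z=uQ_\gamma$. Write $\gamma_i=g_{z_{[i,n-1]}}(\gamma)=(y_i,\tau_i)$ for $1\le i\le n$. Define $\pi(\gamma,u)$ to be the pattern of the points
\begin{equation}\label{eq:spiral}p_i=y_i+\epsilon\,\tau_i\,2^{-i}\qquad(1\le i\le n)\end{equation}
for small $\epsilon>0$. This is the pattern that we would see if $O$ were attracting. The point $p_i$ lies in lap $z_i$. If $z_i=z_j=b$, then passing from $(i,j)$ to $(i+1,j+1)$ multiplies both $y_i-y_j$ and $\tau_i2^{-i}-\tau_j2^{-j}$ by numbers of sign $\sigma_b$. Thus $z$ is a labeling of $\pi(\gamma,u)$.

\begin{thm}\label{thm:classify}
The map $(\gamma,u)\mapsto(\pi(\gamma,u),uQ_\gamma)$ is a bijection onto the set of pairs $(\pi,z)$ such that $z$ is a labeling of $\pi$ and the pair is not realized.
\end{thm}

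\begin{example}
For the tent map, take $\gamma=(\frac23,+)$, so that $Q_\gamma=11$, and take $u=10$. The germs $\gamma_1,\dots,\gamma_5$ are $(\frac56,-)$, $(\frac13,+)$, $(\frac23,+)$, $(\frac23,-)$, $(\frac23,+)$, and so $\pi(\gamma,u)=51423$. Its last three entries spiral inwards, which no orbit near the repelling point $\frac23$ can do.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
Let $z$ be a labeling of $\pi$. For $i<n$, put $\phi_i=\phi(z_{[i,n-1]})$ and $\kappa_i=\sgn(\pi_i-\pi_n)$. The word $z$ and the signs $\kappa_i$ determine $\pi$: to compare two entries, advance both indices until their letters differ or one of them is $n$. The same procedure and Equation~\eqref{eq:fix} show that, for $x\in(0,1)$, the points $g_{z_{[i,n-1]}}(x)$ are distinct exactly when $x$ is none of the $\phi_i$, and that their pattern then has $\kappa_i=\sgn(\phi_i-x)$. Therefore $(\pi,z)$ is realized if and only if $\phi^-<\phi^+$, where
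$$\phi^-=\max\big(\{0\}\cup\{\phi_i:\kappa_i=-\}\big),\qquad \phi^+=\min\big(\{1\}\cup\{\phi_i:\kappa_i=+\}\big).$$

We claim that $\phi^-\le\phi^+$ always holds. This is clear if $\pi_n=n$. Otherwise, let $\pi_h=\pi_n+1$ and $\xi_i=g_{z_{[i,n-1]}}(\phi_h)$, so that $\xi_n=\xi_h$. Suppose that some pair has $\pi_i<\pi_j$ and $\xi_i>\xi_j$, and choose it with $\xi_i-\xi_j$ maximal. Replacing $n$ with $h$ if needed, we may assume that $i,j<n$. Then $z_i=z_j$, and the indices $i+1,j+1$, in some order, form such a pair with a difference $k$ times as large. This is a contradiction. So $\xi_i$ is weakly increasing in $\pi_i$, and Equation~\eqref{eq:fix} gives $\phi^-\le\phi_h\le\phi^+$.

For the pair $(\pi(\gamma,u),uQ_\gamma)$ with $\gamma=(y,\tau)$, Equation~\eqref{eq:spiral} gives
\begin{equation}\label{eq:kappa}
\kappa_i=\sgn(\phi_i-y)\ \text{ if }\phi_i\ne y,\qquad \kappa_i=\tau_i\ \text{ if }\phi_i=y.
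\end{equation}
For an odd orbit of size $c$ we have $\tau_{n-jc}=(-1)^j\tau$ whenever $\phi_{n-jc}=y$, which includes $j=1,2$. For a boundary orbit, all the $\kappa_i$ equal $\tau$ and some $\phi_i$ equals $y$. In both cases $\phi^-=\phi^+=y$. So the pair is not realized, and it determines $y$, $\tau$ and $u$.

Conversely, suppose that $\phi^-=\phi^+=y$. If $\pi_n=1$, then $y=0$ and some $\phi_i$ is $0$. Hence $z$ ends in $Q_\gamma$ for $\gamma=(0,+)$, and~\eqref{eq:kappa} holds. The case $\pi_n=n$ is symmetric.

In the remaining case, $y$ is the fixed point of two suffixes of $z$ whose signs $\kappa_i$ are opposite. They are powers of a primitive word $v$, say of length $c$. Let $v^r$ be the largest power that is a suffix of $z$, so that $r\ge2$, and let $a_j=\pi_{n-jc}$ for $0\le j\le r$. Then $a_0$ is neither the largest nor the smallest of the $a_j$. By Definition~\ref{def:labeling}, increasing two subscripts by one preserves the order of the corresponding $a_j$ if $v$ is even, and reverses it if $v$ is odd. In the even case $(a_j)$ would be monotone, so $v$ is odd.

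Let $\tau=\sgn(a_0-a_1)$, and assume by symmetry that $\tau=+$. Then $a_{2j}>a_{2j+1}$ for all $j$. If $a_2<a_0$, then $a_0>a_2>a_4>\cdots$, and $a_0$ would be the largest. Hence $a_2>a_0$, and
$$\cdots<a_3<a_1<a_0<a_2<a_4<\cdots.$$
Thus $\kappa_{n-jc}=(-1)^j\tau$ for $1\le j\le r$. Every other index has $\phi_i\ne y$, and so $\kappa_i=\sgn(\phi_i-y)$. These are the signs~\eqref{eq:kappa} for $\gamma=(y,\tau)$, which proves that $\pi=\pi(\gamma,u)$, where $z=uQ_\gamma$.
\end{proof}

Let $I_n$ be the number of realized pairs. Let $F_n$ be the sum of the monomials $Y_{z_1}\cdots Y_{z_{n-1}}$ over all pairs $(\pi,z)$ with $z$ a labeling of $\pi$, realized or not. The second formula below is \cite[Thm.~4.7]{EM}.

\begin{cor}\label{cor:count}
With $Y=Y_0+\dots+Y_{k-1}$, we have
\begin{align}
F_n&=Y^{n-1}+\sum_{c=1}^{n-1}Y^{n-1-c}\sum_{d\mid c}\mu(d)\Big(\sum_b\sigma_b^{d-1}Y_b^d\Big)^{c/d},\label{eq:F}\\
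I_n&=k^{n-1}(1-e_\sigma)+\sum_{c=1}^{n-1}\psi_k(c)k^{n-1-c},\label{eq:I}
\end{align}
where $e_\sigma$ is $2/k$ if $\sigma_0=\sigma_{k-1}=+$, is $1/k$ if $\sigma_0\ne\sigma_{k-1}$, and is $2/k^2$ if $\sigma_0=\sigma_{k-1}=-$. Each word is a labeling of at most $2n$ permutations.
\end{cor}

\begin{proof}
The realized pairs with a given $z$ correspond to the components of $(0,1)\setminus\{\phi_i:i<n\}$. Their number is one more than the number of primitive suffixes of $z$ whose fixed point is not $0$ or $1$, which gives~\eqref{eq:I}. By Theorem~\ref{thm:classify}, the total number of pairs with this $z$ is one, plus the number of primitive suffixes, plus twice the number of suffixes $vv$ with $v$ odd and primitive. This is at most $2n$.

Now expand the sum over $d$ in~\eqref{eq:F} as a sum over words of length $c$. The word $v^r$, with $v$ primitive, has coefficient $\sum_{d\mid r}\mu(d)=[r=1]$ if $v$ is even, and coefficient $\sum_{d\mid r}\mu(d)(-1)^{r-r/d}=[r=1]+2[r=2]$ if $v$ is odd. This proves~\eqref{eq:F}.
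\end{proof}

A permutation with an unrealized labeling may still be allowed, because it may have other labelings. The next two lemmas say when this happens.

\begin{lem}\label{lem:connected}
Any two labelings of $\pi$ are joined by a sequence of labelings in which each step changes one letter by $\pm1$.
\end{lem}

\begin{proof}
Let $z\ne z'$ be labelings. By symmetry, assume that $z_i<z'_i$ for some $i$, and take the last such $i$ in the sorted list. If $j$ comes next in the list, then $z_j\ge z'_j\ge z'_i\ge z_i+1$. When equality holds throughout, the successors of $i$ and $j$ are in the order required by the letter $z_i+1$, because $z'$ is a labeling. So increasing $z_i$ by one gives a labeling that is closer to $z'$.
\end{proof}

\begin{lem}\label{lem:frozen}
Let $\pi=\pi(\gamma,u)$. If $u'Q_\gamma$ is a labeling of $\pi$, then $\pi=\pi(\gamma,u')$. Moreover, the following are equivalent:
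\begin{enumerate}[(a)]
\item $\pi$ is allowed;
\item some labeling of $\pi$ does not end in $Q_\gamma$;
\item some labeling of $\pi$ ends in a word obtained from $Q_\gamma$ by changing one letter by $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
The equalities $\phi^-=\phi^+=y$ and the sign $\tau$ were read off from $\pi$ and the suffix $Q_\gamma$ alone. This proves the first statement, and also that (a) implies (b). By Lemma~\ref{lem:connected}, (b) implies (c).

Suppose that a labeling as in (c) were not realized, and let $\gamma'$ be its germ. By Equation~\eqref{eq:spiral}, a germ of a boundary orbit gives $\pi_n=1$ or $\pi_n=n$, and this determines the germ. A germ of an odd orbit of size $c$ places the values $\pi_n\pm1$ at positions $n-c$ and $n-2c$. So either $\gamma'=\gamma$, or both $Q_\gamma$ and $Q_{\gamma'}$ are squares of the same length. In neither case can these words differ in exactly one letter. Hence (c) implies (a).
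\end{proof}

In $\pi(\gamma,u)$, we call the indices $1,\dots,|u|$ the \emph{tail}, and the indices $|u|+1,\dots,n-1$ the \emph{anchors}. The germs $\gamma_i$ of the anchors are the germs of $O$, each occurring once, so we identify anchors with these germs. If a tail index has the same germ as an anchor, then its point $p_i$ is farther from $O$.

\section{Enumeration for Arbitrary Signatures}\label{sec:exact}

We will count the permutations that have a labeling, and then subtract those that are forbidden. In both steps a permutation may have many labelings, so we first find weights whose sum over the labelings is a prescribed number.

A \emph{labeling} of a sign word $D\in\{+,-\}^r$ is a weakly increasing word $\lambda_1\dots\lambda_{r+1}$ of letters such that $D_i=\sigma_{\lambda_i}$ whenever $\lambda_i=\lambda_{i+1}$. The labelings of $\pi$ correspond to the labelings of the sign word that records the ascents and descents of the successors along the sorted list.

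For $0\le s\le k$, define $s\cdot D$ by starting in state $s$ and reading $D$ from left to right. A state $b<k$ stays the same on reading $\sigma_b$ and moves to $b+1$ otherwise, and the state $k$ never changes. By induction on $r$, the word $D$ has a labeling with $\lambda_1\ge s$ if and only if $s\cdot D<k$. In that case the successive states form such a labeling, and $s\cdot D$ is the least possible last letter.

\begin{definition}\label{def:weight}
For a letter $s$, a function $\chi$ on sign words, and a weakly increasing word $\lambda_1\dots\lambda_{r+1}$, let
$$w_s(\lambda;\chi)=[\lambda_1=s]\sum_{D\in\{+,-\}^r}\chi(D)\prod_{i=1}^r
\begin{cases}\sigma_{\lambda_i}D_i&\text{if }\lambda_{i+1}=\lambda_i,\\
[D_i\ne\sigma_{\lambda_i}]&\text{if }\lambda_{i+1}=\lambda_i+1,\\
0&\text{otherwise.}\end{cases}$$
\end{definition}

\begin{lem}\label{lem:unity}
\begin{enumerate}[(a)]
\item If $\lambda_1=s$ and the product in Definition~\ref{def:weight} is nonzero, then $s\cdot D\ge\lambda_{r+1}$.
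\item If $\chi$ vanishes on all words $D$ with $s\cdot D=k$, then for every $D$, the sum of $w_s(\lambda;\chi)$ over the labelings $\lambda$ of $D$ is $\chi(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
If the state equals $\lambda_i$ and $\lambda_{i+1}=\lambda_i+1$, then $D_i\ne\sigma_{\lambda_i}$, so the state also increases. This gives (a) by induction.

For (b), fix $D'$ with $s\cdot D'<k$. For every letter $b$ we have
$$[D_i=D'_i]=[D'_i\ne\sigma_b]+[D_i=\sigma_b]\,\sigma_bD'_i.$$
Expand $[D=D']=\prod_i[D_i=D'_i]$ from left to right, starting with $\lambda_1=s$. At step $i$, use this identity with $b=\lambda_i$, and set $\lambda_{i+1}=b+1$ in the first term and $\lambda_{i+1}=b$ in the second. As in (a), the terms that reach $k$ vanish. The factors $[D_i=\sigma_b]$ say that $\lambda$ is a labeling of $D$. Multiplying by $\chi(D')$ and summing over $D'$ gives the result.
\end{proof}

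For polynomials in $Y_0,\dots,Y_{k-1}$, let $\langle\,\cdot\,\rangle$ be the linear functional given by
$$\langle Y_0^{n_0}Y_1^{n_1}\cdots Y_{k-1}^{n_{k-1}}\rangle=w_0\big(0^{n_0}1^{n_1}\dots(k-1)^{n_{k-1}};\chi\big),\qquad\text{where }\chi(D)=[0\cdot D<k].$$

Next we attach a matrix and a functional to each special orbit $O$. The \emph{gaps} of $O$ are the components of $(0,1)\setminus O$. A gap $G$ has a germ at each end, and we denote their letters by $s\le s'$. If such a germ is a germ of $O$, we call it the left or right \emph{anchor} of $G$. Let $\chi_G(D)=1$ if the following conditions hold, and $\chi_G(D)=0$ otherwise:
\begin{itemize}
\item $s\cdot D\le s'$, with equality if $G$ has a right anchor;
\item $(s+1)\cdot D>s'$ if $G$ has a left anchor.
\end{itemize}

A \emph{cell} is an interval $C=g_b(G')$, where $b$ is a letter and $G'$ is a gap. Since $f(O)=O$, each cell lies in a gap. Take a variable $Y_C$ for each cell. Let $A_O$ be the matrix indexed by gaps whose $(G,G')$ entry is the sum of the $Y_{g_b(G')}$ over the letters $b$ with $g_b(G')\subseteq G$. Let $\mathbf a_O$ be the column vector giving the number of anchors of each gap.

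\begin{definition}\label{def:functional}
Given a monomial $\prod_CY_C^{n_C}$ and a gap $G$, list the left anchor of $G$, then its cells from left to right with multiplicities $n_C$, and then its right anchor, omitting any anchor that does not exist. A cell $g_b(G')$ has letter $b$, and its \emph{height} is the midpoint of $G'$. An anchor $(y,\tau)$ has height $f(y)$. Let $\lambda$ be the word of letters of the items other than the right anchor. Define $w_G$ as follows.
\begin{itemize}
\item If $G$ has no right anchor, then $w_G=w_s(\lambda;\chi_G)$.
\item If the right anchor is the only item, then $w_G=\chi_G(\emptyset)$.
\item Otherwise $w_G=w_s(\lambda;D\mapsto\chi_G(D\varepsilon))$, where $\varepsilon$ is $+$ if the right anchor is higher than the item before it, and $-$ if not.
\end{itemize}
Let $\langle\,\cdot\,\rangle_O$ be the linear functional that sends the monomial to $\prod_Gw_G$.
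\end{definition}

\begin{thm}\label{thm:exact}
For every signature $\sigma$ and every $n\ge3$,
$$\card{\Al_n(\sigma)}=\langle F_n\rangle-\sum_{O}\big\langle\one^{T}A_O^{\,n-1-\ell(O)}\,\mathbf a_O\big\rangle_O,$$
where $F_n$ is given by Equation~\eqref{eq:F}, $\one$ is the all-ones vector, and $O$ ranges over the special orbits with $\ell(O)<n$.
\end{thm}

\begin{example}
Let $\sigma=+-$ and $n=4$. The words $000,001,011,111$ have weights $1,0,1,0$. The coefficients of $Y_0^3$ and $Y_0Y_1^2$ in $F_4$ are $2$ and $13$, so $\langle F_4\rangle=15$. There are two special orbits with $\ell(O)<4$. For $O=\{0\}$ the polynomial is $(Y_{(0,1/2)}+Y_{(1/2,1)})^2$, and only the mixed monomial has nonzero weight, so the term is $2$. For $O=\{\frac23\}$ the polynomial is the sum of the four cell variables, and only the cell $(\frac13,\frac12)$ has nonzero weight, so the term is $1$. Hence $\card{\Al_4(\Lambda)}=12$. In the same way we get $20-2=18$ for $\sigma=++$ and $22-2=20$ for $\sigma=--$, in agreement with \cite[Table~1]{EM}.
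\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:unity}(b), $\langle F_n\rangle$ is the number of permutations that have a labeling. By Theorem~\ref{thm:classify} and Lemma~\ref{lem:frozen}, each forbidden one equals $\pi(\gamma,u)$ for exactly one germ $\gamma$. It remains to show that the term indexed by $O$ counts the forbidden permutations that come from the germs of $O$.

Fix a germ $\gamma$ of $O$, and let $\pi=\pi(\gamma,u)$. The sorted list of $\pi$ is a concatenation of segments, one for each gap $G$. The segment consists of the left anchor of $G$, the tail indices whose germs lie in $G$, and the right anchor. These segments depend only on $\pi$ and $\gamma$. Let $D_G$ be the sign word of the successors along the segment of $G$. Choosing a labeling of $\pi$ that ends in $Q_\gamma$ amounts to choosing, independently for each $G$, a labeling of $D_G$ with the given letters at the anchors.

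We claim that $\pi$ is forbidden if and only if $\prod_G\chi_G(D_G)=1$. By Lemma~\ref{lem:frozen}, $\pi$ is allowed exactly when the letter of one anchor can be changed by $\pm1$ while the other anchors keep their letters. A right anchor cannot be raised, because it is followed by an anchor with the same letter or it has letter $k-1$. Similarly, a left anchor cannot be lowered. The left anchor of $G$ can be raised if and only if $(s+1)\cdot D_G\le s'$, and the right anchor can be lowered if and only if $s\cdot D_G<s'$. Since $s\cdot D_G\le s'$ always holds, the claim follows.

Associate to $u$ the product of the variables of the cells containing $\gamma_1,\dots,\gamma_{|u|}$. The list in Definition~\ref{def:functional} then describes the segment of $G$. The successor of a tail index occurs earlier in the orbit than the successor of any anchor. By Equation~\eqref{eq:spiral}, the heights therefore compare the successor of the right anchor correctly with that of any other item. In particular, $\varepsilon$ is the last sign of $D_G$.

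We now check that the sum of $w_G$ over the admissible labelings of $D_G$ is $\chi_G(D_G)$. If there is no right anchor, this is Lemma~\ref{lem:unity}(b), since a word of nonzero weight begins with $s$. If the right anchor is the only item, it is clear. Otherwise, apply Lemma~\ref{lem:unity}(b) to $D_G$ without its last sign. By part (a) of that lemma, the last letter $b$ of any labeling of nonzero weight satisfies $b\cdot\varepsilon\le s'$. So this labeling extends to $D_G$ with the letter $s'$ at the right anchor, as needed.

It follows that the weights of the words $u$ with $\pi(\gamma,u)=\pi$ add up to $1$ if $\pi$ is forbidden, and to $0$ if it is allowed. Finally, building $u$ from right to left shows that the sum of the monomials of all pairs $(\gamma,u)$ is $\one^TA_O^{\,n-1-\ell(O)}\mathbf a_O$.
\end{proof}

\begin{remark}
A gap with $s=s'$ has $w_G=1$. For the other gaps, $w_G$ depends only on how many items with each letter are higher or lower than the right anchor. So at most $4k$ variables are needed, and for fixed $\sigma$ each term can be evaluated in time polynomial in $n$. There are $O(k^{n/2})$ terms. We do not know whether their sum can be evaluated in polynomial time.
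\end{remark}

\section{The Contribution of the Turning Points}\label{sec:turns}

A \emph{turn} of $\sigma$ is an index $j$ with $\sigma_{j-1}\ne\sigma_j$, and we denote the number of turns by $m$. At a turn, $f$ is continuous at $j/k$, with a maximum equal to $1$ or a minimum equal to $0$.

For an odd orbit $O$, let $T(O)$ be the set of turns $j$ such that $O$ meets lap $j-1$ or lap $j$. For $j\in T(O)$, the \emph{hole} $H_j(O)$ is the largest open interval centered at $j/k$ that is disjoint from $O$. Both of its endpoints are mapped to the same point of $O$.

Let $X_n$ be the number of pairs $(\gamma,u)$ with the following properties: $\gamma$ is a germ of an odd orbit $O$, the word $u$ has length $n-1-2|O|$, and for at least one $j\in T(O)$, none of the germs $\gamma_1,\dots,\gamma_{|u|}$ lies in $H_j(O)$.

\begin{thm}\label{thm:turns}
For every signature,
$$2^m\card{\Al_n(\sigma)}=I_n+X_n+O\big(n^k(k-1)^n\big).$$
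For the tent map, $2\card{\Al_n(\Lambda)}=I_n+X_n$ for all $n\ge3$.
\end{thm}

\begin{proof}
Consider a labeling that uses the letter $j-1$ or $j$, where $j$ is a turn. Along the indices with these two letters, the successors rise and then fall, or fall and then rise. Call the index with the extreme successor the \emph{pivot} of $j$. It is the last index in the sorted list with letter $j-1$, or the first with letter $j$. Switching its letter between $j-1$ and $j$ gives another labeling, and no other single letter can be switched between these values.

In $\pi(\gamma,u)$ with $O$ odd, the pivot of $j$ is the index $i<n$ whose point $p_i$ is closest to $j/k$. If $j\in T(O)$, then the closest anchor lies in $H_j(O)$, and a tail index is closer than this anchor exactly when its germ lies in $H_j(O)$. Thus $X_n$ counts the unrealized pairs coming from odd orbits in which some pivot is an anchor.

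Call $\pi$ \emph{degenerate} if one of its labelings omits a letter. By Corollary~\ref{cor:count} there are $O(n(k-1)^n)$ degenerate permutations, and each has at most $n^{k-1}$ labelings. We may therefore ignore them.

Suppose that $\pi$ has a labeling and is not degenerate. No single letter can be switched between $j-1$ and $j$ when $\sigma_{j-1}=\sigma_j$, since the two blocks of the sorted list could then be merged. Because no block ever becomes empty, the $m$ pivots are distinct, and switching one does not affect the others. By Lemma~\ref{lem:connected}, $\pi$ has exactly $2^m$ labelings, and they differ only at the pivots.

By Lemma~\ref{lem:frozen}, a nondegenerate $\pi(\gamma,u)$ is allowed if and only if some pivot is an anchor. This cannot happen for a boundary orbit: its anchors are at the ends of the sorted list, and switching one of them would remove the letter $0$ or $k-1$. So, up to the stated error, the labelings of the allowed permutations are the $I_n$ realized ones and the $X_n$ ones described above.

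For the tent map, every permutation with a labeling has exactly two, and the pivot is the index with the largest successor. The anchor of the boundary orbit $\{0\}$ has the smallest successor, so it is not the pivot when $n\ge3$. Hence there is no error term.
\end{proof}

To compute $X_n$, we use the operator $\LL$ on functions of germs given by $\LL h(\gamma)=\sum_bh(g_b(\gamma))$. We write $1_J$ for the indicator function of the germs that lie in $J$. Given a union $H$ of holes of $O$, let $N_a(\gamma)$ be the number of words $u$ of length $a$ such that no germ $g_{u_{[i,a]}}(\gamma)$ with $1\le i\le a$ lies in $H$. The series $Z=\sum_{a\ge0}N_at^a$ satisfies
\begin{equation}\label{eq:Z}Z=1+t\,\LL\big((1-1_H)Z\big).\end{equation}

\section{Enumeration for the Tent Map}\label{sec:tent}

The odd orbits of $\Lambda$ correspond to the primitive binary necklaces with an odd number of ones. Let $O$ be such an orbit, let $c=|O|$, and write $M_i=\Lambda^i(\max O)$. Let $r_i$ be the rank of $M_i$ in $O$, so that $r_0=c$. Let $\varepsilon_i$ be $+1$ or $-1$ according to whether an even or odd number of $M_0,\dots,M_{i-1}$ exceed $\frac12$. Define
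$$P_O(t)=\sum_{i=0}^{c-1}\varepsilon_it^i,\qquad R_O(t)=\sum_{i=0}^{c-1}\varepsilon_i(2r_i-1)t^i.$$
The first of these is the kneading polynomial of the orbit~\cite{MT}.

\begin{thm}\label{thm:tent}
For $n\ge3$, the number of allowed patterns of length $n$ of the tent map, and of the logistic map $4x(1-x)$, is
$$2^{n-3}+\sum_{c=1}^{n-1}\psi_2(c)\,2^{n-2-c}+[t^n]\sum_{O\text{ odd}}t^{2|O|+1}\left(|O|+\frac{t\,R_O(t)}{(1-t)P_O(t)}\right).$$
\end{thm}

\begin{proof}
The first two terms add up to $I_n/2$, by Equation~\eqref{eq:I}. By Theorem~\ref{thm:turns}, it suffices to show that, for each odd orbit $O$ with hole $H=H_1(O)$,
\begin{equation}\label{eq:tentgoal}\sum_{\gamma\text{ germ of }O}Z(\gamma)=2c+\frac{2t\,R_O(t)}{(1-t)P_O(t)}.\end{equation}

Let $h_i=1_{(0,M_i)}$, so that $h_c=h_0$, and define $Kh=h_0\,\LL h$. Since $H=\Lambda^{-1}((M_0,1])$, Equation~\eqref{eq:Z} reads $Z=1+tKZ$. As $K1=2h_0$, we get $Z=1+2t(1-tK)^{-1}h_0$. Counting the preimages of a germ in $(0,M_i)$ gives $Kh_i=h_{i+1}$ if $M_i<\frac12$, and $Kh_i=2h_0-h_{i+1}$ if $M_i>\frac12$. In both cases,
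$$\varepsilon_iKh_i=\varepsilon_{i+1}h_{i+1}+(\varepsilon_i-\varepsilon_{i+1})h_0.$$
Multiplying by $t^{i+1}$ and summing over $i$, we obtain
$$(1-tK)\sum_{i=0}^{c-1}\varepsilon_it^ih_i=\Big(1-\varepsilon_ct^c-\sum_{i=0}^{c-1}(\varepsilon_i-\varepsilon_{i+1})t^{i+1}\Big)h_0=(1-t)P_O(t)\,h_0.$$
Therefore
\begin{equation}\label{eq:tentZ}Z=1+\frac{2t}{(1-t)P_O(t)}\sum_{i=0}^{c-1}\varepsilon_it^ih_i.\end{equation}
The orbit has $2c$ germs, and $2r_i-1$ of them lie in $(0,M_i)$. This proves~\eqref{eq:tentgoal}.
\end{proof}

\begin{example}
The necklaces $1$, $10$ and $100$ contribute
$$\frac{t^3}{1-t},\qquad t^5\Big(2+\frac{t(3-t)}{(1-t)^2}\Big),\qquad t^7\Big(3+\frac{t(5-t-3t^2)}{(1-t)(1-t-t^2)}\Big),$$
respectively. Table~\ref{tab:tent} evaluates the formula for $n\le13$. The totals agree with all the values found by exhaustive computation in~\cite[Sec.~7]{EM}.
\end{example}

\begin{table}[htb]
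\centering
\begin{tabular}{|c|r|r|r|r|r|r|r|r|r|r|r|}
\hline
$n$&3&4&5&6&7&8&9&10&11&12&13\\ \hline
$I_n/2$&4&11&28&71&169&401&922&2096&4687&10397&22804\\ \hline
$|O|=1$&1&1&1&1&1&1&1&1&1&1&1\\
$|O|=2$&&&2&3&5&7&9&11&13&15&17\\
$|O|=3$&&&&&3&5&9&15&25&41&67\\
$|O|=4$&&&&&&&8&14&26&44&72\\
$|O|=5$&&&&&&&&&15&27&51\\
$|O|=6$&&&&&&&&&&&30\\ \hline
$\card{\Al_n(\Lambda)}$&5&12&31&75&178&414&949&2137&4767&10525&23042\\ \hline
\end{tabular}
\medskip
\caption{The terms in Theorem~\ref{thm:tent}, grouped by the size of the orbit.}\label{tab:tent}
\end{table}

\section{Asymptotics and the Nonexistence of Simpler Formulas}\label{sec:asym}

A sequence of complex numbers is \emph{P-recursive} if it satisfies a linear recurrence with polynomial coefficients. Equivalently, its generating function satisfies a linear differential equation with polynomial coefficients~\cite{Stanley}. This class contains the usual single and multiple sums of products of binomial coefficients and exponentials~\cite{WZ}. The formulas in~\cite{EliShift,EM} also involve the M\"obius function, so we compare with P-recursive sequences only up to an exponentially small relative error. Let
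$$C_\sigma=\sum_{d\ge2}\frac{\mu(d)}{k^{d-1}-1}-e_\sigma.$$
Since $\psi_k(c)=k^c+O(k^{c/2})$, Equation~\eqref{eq:I} gives
\begin{equation}\label{eq:Iasym}I_n=(n+C_\sigma)k^{n-1}+O(k^{n/2}).\end{equation}

\begin{thm}\label{thm:dichotomy}
Let $\sigma$ be a signature of length $k$ with $m$ turns.
\begin{enumerate}[(a)]
\item There exist $\theta<k$ and a finite, purely atomic signed measure $\nu$ on $(1,k)$ such that
$$2^m\card{\Al_n(\sigma)}=(n+C_\sigma)k^{n-1}+\int\beta^n\,d\nu(\beta)+O(\theta^n).$$
If $m=0$, we can take $\nu=0$. If $m\ge1$, the integral is $\Theta(k^nn^{-2}\log n)$.
\item There exist a P-recursive sequence $(b_n)$ and $\theta<k$ with $\card{\Al_n(\sigma)}=b_n+O(\theta^n)$ if and only if $\sigma=+^k$ or $\sigma=-^k$.
\end{enumerate}
\end{thm}

The proof requires two lemmas. Fix $\rho$ with $1/k<\rho<1/\sqrt k$. In this section, implied constants depend only on $\sigma$ and $\rho$. The germs $g_v(\gamma)$ with $|v|=l$ lie one in each cylinder of level $l$, so for every interval $J$,
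\begin{equation}\label{eq:equi}\big|\LL^l1_J(\gamma)-k^l|J|\big|\le2.\end{equation}

\begin{lem}\label{lem:holes}
There exist $\eta>0$ and $\theta<k$ with the following properties. Let $O$ be an odd orbit, let $\emptyset\ne S\subseteq T(O)$, and let $H=\bigcup_{j\in S}H_j(O)$.
\begin{enumerate}[(a)]
\item If all these holes have length at most $\eta$, then $N_a(\gamma)=\omega(\gamma)\beta^a+O(\theta^a)$, where $\omega(\gamma)=O(1)$ is real and $1/\rho<\beta\le k(1-|H|/2)$. As $|H|\to0$, we have $\beta=k\big(1-|H|(1+o(1))\big)$.
\item In case (a), if $\LL^l1_H(\gamma)=0$ for $1\le l\le l_0$, then $\omega(\gamma)=1+O(\rho^{l_0})+o(1)$ as $|H|\to0$ with $l_0$ fixed.
\item If some hole is longer than $\eta$, then $N_a(\gamma)=O(\theta^a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H_j=H_j(O)$. For small $\eta$, the holes in (a) are disjoint. Their endpoints are mapped into $O$. Hence the functions $N_a$, and the functions $\LL^l1_{H_j}$ with $l\ge1$, are constant on each gap of $O$, and in particular on each hole. Let $B_j$ be the value of $Z$ on $H_j$. Equation~\eqref{eq:Z} gives
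$$Z=\frac1{1-kt}-\sum_{j\in S}B_j\Big(\frac{kt\,|H_j|}{1-kt}+E_j\Big),\qquad\text{where }E_j=\sum_{l\ge1}\big(\LL^l1_{H_j}-k^l|H_j|\big)t^l.$$
Let $E$ be the matrix whose $(i,j)$ entry is the value of $E_j$ on $H_i$, and let $(V_j)_{j\in S}=(I+E)^{-1}\one$. Evaluating the last equation on each hole and solving for the $B_j$, we find
\begin{equation}\label{eq:Zsolved}
Z(\gamma)=\frac{1-\sum_jV_jE_j(\gamma)}{1-kt+kt\sum_jV_j|H_j|}.
\end{equation}

By~\eqref{eq:equi}, the coefficients of $E_j$ are bounded by $2$. For fixed $l\ge1$ and small holes, $f^l(H_j)$ is close to $\{0,1\}$ and so it misses every $H_i$. Thus each coefficient of $E$ tends to $0$ as $|H|\to0$, and so $V_j=1+o(1)$ uniformly on $|t|\le\rho$. The numerator in~\eqref{eq:Zsolved} is bounded on this disc, and the denominator is $1-kt+kt|H|(1+o(1))$.

By Rouch\'e's theorem, for small $\eta$ the denominator has exactly one zero $1/\beta$ in the disc. This zero is simple and real, and $k/\beta-1=|H|(1+o(1))$. The derivative of the denominator there is $-k+o(1)$, and the denominator is bounded away from $0$ on $|t|=\rho$. Subtracting the polar part and applying Cauchy's estimate gives (a), with error $O(\rho^{-a})$. It also shows that $\omega(\gamma)$ is $1+o(1)$ times the value of the numerator at $1/\beta$. Under the hypothesis of (b), the first $l_0$ coefficients of $E_j(\gamma)$ tend to $0$, and (b) follows.

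A hole longer than $\eta$ contains a cylinder of some level $l_1$ that depends only on $\eta$. The words counted by $N_a$ do not contain the word of this cylinder as a factor. So there are $O((k^{l_1}-1)^{a/l_1})$ of them, which proves (c).
\end{proof}

From now on we increase $\theta<k$ whenever necessary. In particular, $\theta>\max\{k-1,k^{3/4}\}$. Since the odd orbits of size $c$ have at most $2k^c$ germs in total, errors of size $O(\theta^{n-2c})$ for each germ add up to $O(\theta^n)$.

\begin{lem}\label{lem:size}
If $m\ge1$, then $X_n=\Theta(k^nn^{-2}\log n)$.
\end{lem}

\begin{proof}
For the lower bound, fix a turn $j$ and let $c=\lceil\log_k(8n)\rceil$. The two cylinders of level $c$ that meet at $j/k$ have words differing only in the first letter, so one of these words is odd. Let $y$ be its fixed point, and let $\delta=|y-j/k|$, so that $0<\delta\le k^{-c}$. For $1\le l<c$, the point $f^l(y)$ is at distance $k^l\delta$ from $\{0,1\}$. These points are distinct, so the orbit $O$ of $y$ is odd of size $c$. The hole $H=H_j(O)$ has length at most $2\delta\le1/(4n)$.

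If $\gamma$ is one of the $2(c-4)$ germs at the points $f^l(y)$ with $3<l<c$, then $\LL^{i}1_H(\gamma)=0$ for $i=1,2,3$. With $a=n-1-2c$, inequality~\eqref{eq:equi} gives
$$k^a-N_a(\gamma)\le\sum_{i=4}^ak^{a-i}\big(k^i|H|+2\big)\le k^a/2.$$
Thus $X_n\ge(c-4)k^{n-1-2c}$, which has the required order.

For the upper bound we treat each turn $j$ separately. The orbits of size $c>n/4$ contribute $O(k^{3n/4})$, and those with $|H_j|>\eta$ contribute $O(\theta^n)$. We may assume that $\eta\le1/k$. For any other orbit, let $y$ be its closest point to $j/k$, at distance $\delta=|H_j|/2$. Suppose that $y$ lies in the $i$th cylinder of level $c$ to the left or right of $j/k$. At most two orbits have given values of $c$ and $i$.

We claim that $\delta\ge ik^{-c-1}/2$. This is clear for $i\ge2$. For $i=1$, the point $y=f^c(y)$ is within $k^c\delta$ of $\{0,1\}$, so $k^c\delta\ge1/k-\delta\ge1/(2k)$. By Lemma~\ref{lem:holes}(a), there is a constant $\alpha>0$ such that, apart from errors adding up to $O(\theta^n)$, the orbits with given $c$ and $i$ contribute
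\begin{equation}\label{eq:dominate}
O\Big(\frac{k^n}{n^2}\,c\,x_c^2\,e^{-\alpha ix_c}\Big),\qquad\text{where }x_c=nk^{-c}.
\end{equation}
The sum of $x^2e^{-\alpha ix}$ over $i\ge1$ is $O(\min\{x,1/x\})$, and $\sum_cc\min\{x_c,1/x_c\}=O(\log n)$. This proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $m=0$, then $X_n=0$, and both parts follow from Theorem~\ref{thm:turns} and Equation~\eqref{eq:Iasym}. Suppose that $m\ge1$. By inclusion-exclusion,
$$X_n=\sum_{O}\ \sum_{\emptyset\ne S\subseteq T(O)}(-1)^{|S|+1}\sum_{\gamma\text{ germ of }O}N_{n-1-2|O|}(\gamma),$$
where $O$ ranges over the odd orbits with $2|O|<n$, and $N_a$ refers to the holes indexed by $S$.

For each $(O,S)$ as in Lemma~\ref{lem:holes}(a), with no restriction on $|O|$, place the mass $(-1)^{|S|+1}\beta^{-2|O|-1}\sum_\gamma\omega(\gamma)$ at the corresponding point $\beta$. Let $\nu$ be the sum of these masses. Its total variation is $O(\sum_ck^c\rho^{2c})$, which is finite. The orbits with $2|O|\ge n$ contribute $O(k^{n/2})$ to $\int\beta^nd\nu$. Hence Lemma~\ref{lem:holes} gives $X_n=\int\beta^nd\nu+O(\theta^n)$. Part (a) now follows from Theorem~\ref{thm:turns}, Equation~\eqref{eq:Iasym} and Lemma~\ref{lem:size}.

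Since the integral is not exponentially smaller than $k^n$, the measure $\nu$ has atoms arbitrarily close to $k$. The function
$$W(t)=\int\frac{d\nu(\beta)}{1-\beta t}$$
is holomorphic for $|t|<1/k$ and in the upper half-plane. By dominated convergence, $(1-\beta t)W(t)\to\nu(\{\beta\})$ as $t$ approaches $1/\beta$ vertically. So $W$ is unbounded near infinitely many real points that decrease to $1/k$.

Suppose that a sequence $(b_n)$ as in (b) exists. Then $2^mb_n-(n+C_\sigma)k^{n-1}$ is P-recursive, and its generating function $B(t)$ differs from $W(t)$ by a function that is holomorphic for $|t|<1/\theta$. Choose a disc centered at $1/k$, inside $|t|<1/\theta$, that contains no singular point of the differential equation of $B$ except possibly its center. Then $B$ continues analytically to the upper half of this disc and across the real segment to the right of $1/k$. So $W$ stays bounded as $t$ approaches any point of that segment from above, which is a contradiction.
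\end{proof}

For the tent map, the term of order $2^nn^{-2}\log n$ can be determined precisely.

\begin{thm}\label{thm:tentasym}
As $n\to\infty$,
$$\card{\Al_n(\Lambda)}=2^{n-2}\Big(n+C_{+-}+\frac{\log_2n}{n^2}\big(\Phi(n)+o(1)\big)\Big),\qquad\text{where }\ \Phi(x)=\sum_{c\in\mathbb Z}\frac{(2^{-c}x)^2}{\sinh(2^{-c}x)}$$
and $C_{+-}=-1.8827\ldots$. The function $\Phi$ is periodic in $\log_2x$, has mean value $\pi^2/(4\log2)$, and is not constant.
\end{thm}

\begin{proof}
We index the odd orbits by $c$ and $i$ as in the proof of Lemma~\ref{lem:size}. By~\eqref{eq:dominate} and dominated convergence, it is enough to find the contribution to $X_n$ of each fixed $i$ when $c-\log_2n$ is bounded.

Exactly one of the two $i$th cylinders has an odd word. Its fixed point $y$ tends to $\frac12$ and satisfies $\Lambda^c(y)=y$. So $y$ is asymptotically the midpoint of its cylinder, and $\delta=|y-\frac12|=(i-\frac12+o(1))2^{-c}$. For $1\le l\le c-O(1)$, the point $\Lambda^l(y)$ is at distance $2^l\delta\le\frac14$ from $\{0,1\}$. The remaining points $\Lambda^l(y)$ with $l<c$ are close to midpoints of cylinders of bounded positive level, so they stay away from $\frac12$. Hence the orbit of $y$ has size $c$, and its hole has length $(2i-1+o(1))2^{-c}$.

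For each fixed $l_0$, all but a bounded number of the germs of this orbit satisfy the hypothesis of Lemma~\ref{lem:holes}(b). Therefore $\sum_\gamma\omega(\gamma)=2c(1+o(1))$. By Lemma~\ref{lem:holes}(a), the orbit contributes
$$(1+o(1))\,2c\,2^{n-1-2c}e^{-(2i-1)x_c}=(1+o(1))\,2^n\,\frac{\log_2n}{n^2}\,x_c^2e^{-(2i-1)x_c}.$$
Summing over $i$ and $c$ gives $X_n=2^{n-1}n^{-2}(\log_2n)(\Phi(n)+o(1))$. The formula now follows from Theorem~\ref{thm:turns} and Equation~\eqref{eq:Iasym}.

Finally, the Fourier coefficients of $\Phi$, as a function of $\log_2x$, are
$$\frac1{\log2}\int_0^\infty\frac{x^{p-1}}{\sinh x}\,dx=\frac{3\,\Gamma(p)\zeta(p)}{2\log2},\qquad p\in2+\frac{2\pi\sqrt{-1}}{\log 2}\,\mathbb Z.$$
None of them vanishes, because $\operatorname{Re}p=2$. The mean value is the coefficient at $p=2$.
\end{proof}

\end{document}
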